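# A short proof of Rohleder's inequality between Maxwell and Dirichlet eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rohleder proved that the curl curl eigenvalues $\alpha_j$ and the Dirichlet eigenvalues $\lambda_j$ of a bounded Lipschitz domain in $\mathbb R^3$ satisfy $\alpha_{2k+1}\le\lambda_k$. He also showed that the inequality is strict if $\lambda_k$ is simple or if the boundary has three planar pieces with independent normals. We derive the whole theorem from one identity, in which three non-negative terms add up to zero. No auxiliary operator is needed. We also show that one planar piece suffices for strictness, and that the ball has $\alpha_9=\lambda_4$. The latter answers in the negative Rohleder's question whether the inequality is always strict.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a bounded, connected Lipschitz domain. Let $0<\lambda_1<\lambda_2\le\cdots$ be the eigenvalues of its Dirichlet Laplacian, and let $0\le\alpha_1\le\alpha_2\le\cdots$ be those of the Maxwell problem
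$$
\operatorname{curl}\operatorname{curl}w=\alpha w,\quad \operatorname{div}w=0\ \text{ in }\Omega,\qquad w\times\nu=0\ \text{ on }\partial\Omega .
$$
Both are counted with multiplicity. A *planar piece* is a non-empty, relatively open subset of $\partial\Omega$ that lies in a plane.

**Theorem.** *Let $k\ge1$, and let $m\geq 1$ be the multiplicity of $\lambda_k$.*

**(a)** *We have $\alpha_{2k+m}\le\lambda_k$.*

**(b)** *If $m=1$, or if $\partial\Omega$ has two non-parallel planar pieces, then $\alpha_{2k+m}<\lambda_k$.*

**(c)** *If $\partial\Omega$ has a planar piece, then $\alpha_{2k+1}<\lambda_k$.*

Parts (a) and (b) contain the main theorem of Rohleder [R1, Theorems 1.1 and 3.1] in full. In particular, $\alpha_3<\lambda_1$ always holds, and $\alpha_{2k+1}<\lambda_k$ holds for all $k$ on polyhedra.

### Previous results

Rohleder [R1] proved $\alpha_{2k+1}\le\lambda_k$, with strict inequality if $m=1$ or if there are three planar pieces with linearly independent normals. His proof has four stages.

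1. Construct a third self-adjoint operator, the Hodge Laplacian, with form domain $H(\operatorname{div})\cap H_0(\operatorname{curl})$.
2. Describe its eigenspaces in terms of Maxwell and Dirichlet eigenspaces, following Costabel and Dauge.
3. Apply the min-max principle to vectors of Dirichlet eigenfunctions together with eigenfields of the new operator. The dimension of this enlarged trial space is found by unique continuation from the boundary.
4. For each strictness hypothesis, show that no eigenfield of the new operator for $\lambda_k$ vanishes on the boundary.

Fries, Goffeng and Miranda [FGM, Lemma 4.1 and Proposition 5.6] recast stages 1–3 using the de Rham complex and extended the non-strict inequality to all dimensions. Their count includes the multiplicity $m$, so statement (a) is known. Another treatment by differential forms is [M]. The preprint [P], of which I have seen only excerpts, compares the bottoms of the two spectra on more general domains. Rohleder [R2] recently proved that the planar analogue of his inequality is always strict on simply connected domains, again using the Hodge Laplacian.

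### What is new

The main contribution is the proof of (a) and (b) in Section 3. It keeps Rohleder's vectors of Dirichlet eigenfunctions as trial fields. It dispenses with the third operator, the description of its spectrum, and the enlargement of the trial space. Part (a) and the case $m=1$ use no unique continuation, and boundary traces of derivatives are never needed.

The step that makes this possible is the formula
$$
\Delta(x\cdot u)=x\cdot\Delta u+2\operatorname{div}u .
$$
This is the classical commutator of $\Delta$ with the coordinates, familiar from the work of Payne, Pólya and Weinberger [PPW]. Here it shows that the borderline trial fields are divergence-free. The inequality and its strict forms then come from the same count.

To my knowledge, the two-piece case of (b), part (c), and the equality $\alpha_9=\lambda_4$ for the ball have not been stated before. The last two are proved in Sections 4 and 5, and are not needed for Rohleder's theorem.

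## 2. Definitions

Functions are real-valued, and $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\Omega)$. The space $H_0(\operatorname{curl})$ is the closure of $C_c^\infty(\Omega)^3$ in the norm $\|w\|+\|\operatorname{curl}w\|$. It encodes the boundary condition $w\times\nu=0$; see [GR, Chapter I, §2]. Put
$$
V=\{w\in H_0(\operatorname{curl}):\operatorname{div}w=0\}.
$$
By definition, the $\alpha_j$ are the eigenvalues of the form $\|\operatorname{curl}w\|^2$ on $V$, a space that embeds compactly in $L^2(\Omega)^3$ [W]. The $\lambda_j$ are the eigenvalues of the form $\|\nabla f\|^2$ on $H_0^1=H_0^1(\Omega)$. Let $(w_j)$ and $(\varphi_j)$ be corresponding orthonormal eigenbases.

Approximation by test functions shows that $(H_0^1)^3$ and $\nabla H_0^1$ lie in $H_0(\operatorname{curl})$, that $\nabla H_0^1\perp V$, and that
$$
\|\nabla u\|^2=\|\operatorname{curl}u\|^2+\|\operatorname{div}u\|^2\qquad\text{for }u\in(H_0^1)^3. \tag{1}
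$$

## 3. Proof of Rohleder's theorem

Fix $\lambda=\lambda_k$ and let $E$ be its Dirichlet eigenspace, so that $\dim E=m$. Put
$$
M=\#\{j:\alpha_j<\lambda\},\qquad Z=\{u\in E^3:\operatorname{div}u=0\}.
$$

**Lemma.** $M+\dim Z\ge 2k+m$.

*Proof.* We may increase $k$ until it is the last index with $\lambda_k=\lambda$. The fields with components in $\operatorname{span}(\varphi_1,\dots,\varphi_k)$ form a space of dimension $3k$. Those orthogonal to
$$
w_1,\dots,w_M,\qquad \nabla\varphi_1,\dots,\nabla\varphi_{k-m}
$$
form a subspace of dimension at least $2k+m-M$. We show that every $u$ in this subspace lies in $Z$.

Expand $\operatorname{div}u=\sum_j c_j\varphi_j$ in $L^2$. The coefficient $c_j=-(u,\nabla\varphi_j)$ vanishes whenever $\lambda_j<\lambda$. Set
$$
p=-\sum_j\frac{c_j}{\lambda_j}\varphi_j\in H_0^1,\qquad w=u-\nabla p .
$$
Then $\Delta p=\operatorname{div}u$, so $w\in V$, and $\operatorname{curl}w=\operatorname{curl}u$. Since $\nabla p\perp V$, the field $w$ is orthogonal to $w_1,\dots,w_M$, and $\|u\|^2=\|w\|^2+\sum_j c_j^2/\lambda_j$. Thus (1) becomes
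$$
\Big(\lambda\|u\|^2-\|\nabla u\|^2\Big)+\Big(\|\operatorname{curl}w\|^2-\lambda\|w\|^2\Big)+\sum_j\Big(1-\frac{\lambda}{\lambda_j}\Big)c_j^2=0. \tag{2}
$$

All three terms are non-negative. Indeed, $u$ involves only Dirichlet eigenvalues $\le\lambda$, the field $w$ only Maxwell eigenvalues $\ge\lambda$, and $\operatorname{div}u$ only Dirichlet eigenvalues $\ge\lambda$. So all three terms vanish. The first then gives $u\in E^3$, and the third gives $f:=\operatorname{div}u\in E$.

The function $g=x\cdot u$ lies in $H_0^1$, and $\Delta u=-\lambda u$ gives $\Delta g+\lambda g=2f$. Testing this equation with the eigenfunction $f$ yields
$$
2\|f\|^2=\lambda(g,f)-(\nabla g,\nabla f)=0 .
$$
Hence $u\in Z$. $\square$

**Proof of (a).** Each $u\in Z$ lies in $V$ and satisfies $\operatorname{curl}\operatorname{curl}u=-\Delta u=\lambda u$. That is, $(\operatorname{curl}u,\operatorname{curl}v)=\lambda(u,v)$ for all test fields $v$, and by density for all $v\in V$. So $Z$ lies in the Maxwell eigenspace for $\lambda$. By the Lemma, at least $2k+m$ of the $\alpha_j$ are at most $\lambda$. $\square$

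**Proof of (b).** By the Lemma, it suffices to show that $Z=\{0\}$. We make two observations.

**(i)** *If $u\in Z$ is everywhere parallel to a fixed unit vector $a$, then $u=0$.*

Write $u=fa$ with $f\in H_0^1$. Then $a\cdot\nabla f=\operatorname{div}u=0$, and integration by parts gives $\|f\|^2=-2\int_\Omega(a\cdot x)\,f\,(a\cdot\nabla f)=0$.

**(ii)** *If $N$ is normal to a planar piece, then $N\cdot u=0$ in $\Omega$ for every $u\in Z$.*

Choose Cartesian coordinates and a ball $B$ centred at $0$ such that $N$ is parallel to $e_3$ and $\Omega\cap B=B\cap\{x_3>0\}$. Extend all three components of $u$ to $B$ as odd functions of $x_3$. By the usual reflection principle, the extension solves $\Delta u+\lambda u=0$ in $B$, so it is real analytic. Therefore
$$
(\partial_1u_1+\partial_2u_2)+\partial_3u_3=0
$$
holds throughout $B$. The bracket is odd in $x_3$ and the last term is even, so $\partial_3u_3=0$ in $B$. By analyticity, $\partial_3u_3=0$ in the connected set $\Omega$. Thus $u_3e_3\in Z$, and (i) gives $u_3=0$.

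Now let $u\in Z$. If $m=1$, then $u$ is $\varphi_k$ times a constant vector. If two planar pieces have non-parallel normals $N$ and $N'$, then $u$ is parallel to $N\times N'$ by (ii). In both cases (i) gives $u=0$. $\square$

This completes the proof of Rohleder's theorem.

## 4. One planar piece suffices

**Proof of (c).** By the Lemma, it suffices to show that $\dim Z\le m-1$. (An analogous dimension bound, proved differently, is the key step in the planar result [R2, Proposition 3.4].)

Let $N$ be normal to the planar piece, and write $\hat f(\xi)=\int_\Omega e^{-i\xi\cdot x}f(x)\,dx$. Since $\hat\varphi_k$ is continuous and not identically zero, there is $\xi\in\mathbb R^3\setminus\mathbb RN$ with $\hat\varphi_k(\xi)\ne0$. Consider the linear map
$$
Z\to E,\qquad u\mapsto\xi\cdot u .
$$
It is injective, because a field in its kernel is parallel to $\xi\times N$ by (ii) and so vanishes by (i). Its range does not contain $\varphi_k$, because $u\in(H_0^1)^3$ and $\operatorname{div}u=0$ imply $\xi\cdot\hat u(\xi)=0$. Hence $\dim Z<m$. $\square$

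## 5. Equality for the ball

Rohleder [R1, §1] asked whether $\alpha_{2k+1}<\lambda_k$ always holds. It fails for the ball with $k=4$.

**Proposition.** *For the unit ball, $\alpha_9=\alpha_{10}=\alpha_{11}=\lambda_4$.*

*Proof.* Let $\psi_l(r)=\sqrt{\pi r/2}\,J_{l+1/2}(r)$. Both spectra of the ball are classical; see [CD, §8].

- The Dirichlet eigenvalues are the squares of the positive zeros of $\psi_l$, for $l\ge0$.
- The Maxwell eigenvalues are the squares of the positive zeros of $\psi_l$ and of $\psi_l'$, for $l\ge1$.

Each zero contributes multiplicity $2l+1$.

We use the following standard facts [Wa, Chapters III and XV]. We have $\psi_0=\sin r$ and $\psi_1=r^{-1}\sin r-\cos r$. The power series of $\psi_l$ begins with a positive multiple of $r^{l+1}$. The first positive zero of $\psi_l$ increases strictly with $l$. Finally,
$$
\psi_l''=\Big(\frac{l(l+1)}{r^2}-1\Big)\psi_l,\qquad
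\psi_{l+1}=\frac{2l+1}{r}\psi_l-\psi_{l-1},\qquad
\psi_l'=\psi_{l-1}-\frac lr\psi_l. \tag{3}
$$

Let $\rho$ be the first positive zero of $\psi_1$, which is the first positive root of $\tan r=r$. Then $5\pi/4<\rho<3\pi/2$, so $\rho^2>15$. It follows that $\lambda_1=\pi^2$ and $\lambda_2=\lambda_3=\lambda_4=\rho^2$.

For $l\ge1$ we have $\psi_l>0$ on $(0,\rho)$. So Maxwell eigenvalues below $\rho^2$ come only from zeros of $\psi_l'$. On this interval, by (3), $\psi_l'$ increases strictly from $\psi_l'(0)=0$ while $r^2<l(l+1)$, and decreases strictly afterwards. Thus it has at most one zero in $(0,\rho)$, and it is positive throughout if $\psi_l'(\rho)>0$.

Since $\psi_1(\rho)=0$, the recurrences in (3) give
$$
\psi_3'(\rho)=\Big(1-\frac{15}{\rho^2}\Big)\psi_2(\rho)>0 ,
$$
so $\psi_3'>0$ on $(0,\rho)$. For $l>3$, the Wronskian $\psi_l'\psi_3-\psi_l\psi_3'$ vanishes at $0$. Its derivative is $(l(l+1)-12)r^{-2}\psi_l\psi_3$, which is positive on $(0,\rho)$. Hence $\psi_l'>0$ there as well.

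Only $l=1$ and $l=2$ can contribute, so at most $3+5=8$ Maxwell eigenvalues lie below $\rho^2$. Thus $\alpha_9\ge\lambda_4$. Part (a), with $k=4$ and $m=3$, gives $\alpha_{11}\le\lambda_4$. $\square$

## References

[CD] M. Costabel and M. Dauge, *Maxwell eigenmodes in product domains*, Radon Ser. Comput. Appl. Math. 24 (2019), 171–198; arXiv:1809.01509.

[FGM] M. Fries, M. Goffeng and G. Miranda, *Friedlander's inequality and the de Rham complex*, arXiv:2412.03369; corrected version of J. Spectr. Theory 15 (2025), 1593–1613.

[GR] V. Girault and P.-A. Raviart, *Finite Element Methods for Navier–Stokes Equations*, Springer, 1986.

[M] M. Muravyev, *Hodge-Laplacian eigenvalues on surfaces with boundary*, arXiv:2412.19349.

[P] *Comparing Maxwell and Laplacian least spectral points*, preprint, arXiv:2612.01234.

[PPW] L. E. Payne, G. Pólya and H. F. Weinberger, *On the ratio of consecutive eigenvalues*, J. Math. and Phys. 35 (1956), 289–298.

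[R1] J. Rohleder, *Curl curl versus Dirichlet Laplacian eigenvalues*, arXiv:2404.11301.

[R2] J. Rohleder, *A strict Neumann–Dirichlet eigenvalue inequality on planar domains*, arXiv:2611.31134.

[W] Ch. Weber, *A local compactness theorem for Maxwell's equations*, Math. Methods Appl. Sci. 2 (1980), 12–25.

[Wa] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed., Cambridge University Press, 1944.
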